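\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TC}{\mathsf{TC}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Topological complexity one and two]{Spaces of topological complexity one and groups of topological complexity two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq2$, we list all CW complexes $X$ with $\TC_n(X)=n-1$, assuming neither finite type nor nilpotency. We also prove that a CW complex with $\TC(X)\leq2$ has free fundamental group, unless it is homotopy equivalent to the torus or to $K(A,1)$ for a subgroup $A$ of $\Q$. This determines the groups of topological complexity two. For finitely presented fundamental groups, the same conclusion follows from $\TC_n(X)\leq 2n-2$.
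\end{abstract}

\maketitle

\section{Introduction}

Farber's \emph{topological complexity} $\TC(X)$ counts the continuous rules needed to plan motions in a space $X$ \cite{Far03}. Rudyak's \emph{higher topological complexity} $\TC_n(X)$ does the same for motions through $n$ prescribed points \cite{Rud10}, so that $\TC_2=\TC$. We normalize these invariants, and the Lusternik--Schnirelmann category $\cat(X)$, to vanish on contractible spaces. They satisfy
\begin{equation}\label{eq:basic}
\cat(X^{n-1})\leq\TC_n(X)\leq\cat(X^n)
\end{equation}
(see \cite{BGRT}), and the least value of $\TC_n$ on a non-contractible CW complex is $n-1$.

Grant, Lupton and Oprea \cite{GLO13} proved that a CW complex of finite type with $\TC(X)=1$ is homotopy equivalent to an odd-dimensional sphere. They drew the same conclusion from $\TC_n(X)=n-1$ when $X$ is, in addition, nilpotent or a co-H-space. Rudyak \cite{Rud24} showed that any other example of finite type would be a homology circle with fundamental group $\Z$, and asked whether one exists. Our first result removes all of the side conditions.

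Write $M(A,m)$ for the simply connected Moore space with reduced homology $A$ in degree $m\geq 2$, and put $\Z/p^\infty=\Z[1/p]/\Z$. By an \emph{admissible wedge} we mean a space
\begin{equation}\label{eq:wedge}
M(A,2r+1)\ \vee\ \bigvee_{p\in S}M(\Z/p^\infty,2r_p),\qquad r,r_p\geq1,
\end{equation}
where $S$ is a set of primes and $A$ is a subgroup of $\Q$ with $pA=A$ for all $p\in S$. We allow $S=\emptyset$ and $A=0$.

\begin{introtheorem}[Theorem~\ref{thm:minimal}]\label{intro:minimal}
Let $X$ be a path-connected CW complex and let $n\geq2$. Then $\TC_n(X)=n-1$ if and only if $X$ is homotopy equivalent to $S^1$ or to a non-contractible admissible wedge.
\end{introtheorem}

Thus a space of topological complexity one may have homology in infinitely many degrees, or only in even degrees. The list does not depend on $n$, and its only members with finitely generated homology groups are spheres. In particular, Rudyak's question has the following answer.

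\begin{introcorollary}
If a path-connected CW complex $X$ has $\TC_n(X)=n-1$ for one $n\geq2$, then it does so for all $n\geq2$. If, moreover, each $H_i(X;\Z)$ is finitely generated, then $X$ is homotopy equivalent to an odd-dimensional sphere. \qed
\end{introcorollary}

We then pass to the next value of $\TC$. The condition $\cat(X)\leq2$ says nothing about $\pi_1(X)$, since it holds for all $2$-complexes. The condition $\TC(X)\leq2$ turns out to be very restrictive.

\begin{introtheorem}[Theorem~\ref{thm:two}]\label{intro:two}
Let $X$ be a path-connected CW complex whose fundamental group is not free.
\begin{itemize}
\item[(A)] We have $\TC(X)\leq2$ if and only if $X$ is homotopy equivalent to $S^1\times S^1$, or to $K(A,1)$ for a non-cyclic subgroup $A$ of $\Q$.
\item[(B)] If $\pi_1(X)$ is finitely presented and $n\geq2$, then $\TC_n(X)\leq2n-2$ if and only if $X\simeq S^1\times S^1$.
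\end{itemize}
\end{introtheorem}

For comparison, it is observed in \cite{GLO13} that $\TC_n(X)\leq2n-3$ forces $\pi_1(X)$ to be torsion-free. Theorem~\ref{intro:two} has the following consequences for groups and for manifolds.

\begin{introcorollary}[Corollary~\ref{cor:groups}]
A discrete group $\pi$ has $\TC(K(\pi,1))=2$ if and only if it is a non-abelian free group, is isomorphic to $\Z^2$, or is isomorphic to a non-cyclic subgroup of $\Q$.
\end{introcorollary}

\begin{introcorollary}[Corollary~\ref{cor:manifolds}]
A closed connected manifold of positive dimension with $\TC_n\leq2n-3$ for some $n\geq2$ is homeomorphic to a sphere.
\end{introcorollary}

Earlier work on topological complexity two includes the homological restrictions of Boudjaj and Rami \cite{BR}, and Pave\v si\'c's study of closed orientable manifolds \cite{Pav}. In the latter, freeness of the fundamental group comes from a theorem of Dranishnikov, Katz and Rudyak \cite{DKR} that is special to manifolds. For aspherical spaces there are strong lower bounds under hypotheses on subgroups or centralizers \cite{GLO15a,FO,FM,Dra,EFMO}. Our method is related to these. To treat all groups, and spaces that need not be aspherical, we use products of classes of degree at most two. The essential class of degree two is obtained from the almost stability theorem of Dicks and Dunwoody \cite{DD}.

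Section~\ref{sec:prelim} fixes notation and proves the lower bounds common to both theorems. Theorem~\ref{intro:minimal} is proved in Section~\ref{sec:minimal}, and Theorem~\ref{intro:two} in Section~\ref{sec:two}.

\section{Definitions and Preliminary Bounds}\label{sec:prelim}

Throughout, $X$ is a path-connected CW complex with fundamental group $\pi$ and universal cover $\widetilde X$, and $n\geq2$. Products of CW complexes carry the CW topology, which does not affect their homotopy type. Homology is integral unless coefficients are shown. We use \cite{Whi} for classical homotopy theory and \cite{HMR} for localization.

For a fibration $q\colon E\to B$, the \emph{sectional category} $\secat(q)$ is the least $d$ such that $B$ is covered by $d+1$ open sets over each of which $q$ has a section. Let $P_n\colon X^{[0,1]}\to X^n$ evaluate a path at the times $i/(n-1)$, $0\leq i\leq n-1$. Then $\TC_n(X)=\secat(P_n)$, and $\cat(X)$ is the sectional category of the based path fibration. The following facts, for fibrations over CW complexes, are due to Schwarz \cite{Sch}.
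\begin{itemize}
\item[(S1)] Sectional category is subadditive under products and does not increase under pullback.
\item[(S2)] If $d$ classes in $\ker q^*$, possibly with local coefficients, have non-zero product, then $\secat(q)\geq d$.
\item[(S3)] We have $\secat(q)\leq1$ if and only if the fibrewise join of $q$ with itself has a section.
\end{itemize}
Since $P_n$ is a pullback of the product of $n-1$ copies of $P_2$, (S1) gives
\begin{equation}\label{eq:upper}
\TC_n(X)\leq(n-1)\TC(X).
\end{equation}
We use the Stallings--Swan theorem \cite{Sta,Swa} in the following form: if $K$ is torsion-free and not free, and $\Bbbk$ is any field, then $H^2(K;V)\neq0$ for some $\Bbbk K$-module $V$.

We begin with two lemmas on products. The product in the first is the one used in \cite{GLO13}; see also \cite{Aro}.

\begin{lemma}\label{lem:zero}
Let $Y$ be a path-connected space, $R$ a commutative ring, and $a,b\in H^*(Y;R)$ homogeneous classes of positive degree. Write $a_i,b_i\in H^*(Y^n;R)$ for their pullbacks along the $i$th projection. The product
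\[
(b_1-b_2)(a_1-a_2)(a_1-a_3)\cdots(a_1-a_n)
\]
is non-zero in each of the following cases:
\begin{itemize}
\item[(a)] $R$ is a field and $a,b$ are linearly independent;
\item[(b)] $a=b$ has even degree and takes the value $1$ on some class in $H_*(Y;R)$, and $2\neq0$ in $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose homogeneous homology classes with $\langle a,\alpha\rangle=\langle b,\beta\rangle=1$. In case (a) arrange that $\langle a,\beta\rangle=0$, and in case (b) take $\beta=\alpha$. A monomial of the product can be non-zero on $\beta\times\alpha\times\cdots\times\alpha$ only if it involves all $n$ indices. The only such monomials are $b_1a_2a_3\cdots a_n$ and $b_2a_1a_3\cdots a_n$, and both have coefficient $(-1)^{n-1}$. So the product evaluates to
$\pm\big(1+(-1)^{|a||b|}\langle a,\beta\rangle\langle b,\alpha\rangle\big)$,
which is $\pm1$ in case (a) and $\pm2$ in case (b).
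\end{proof}

For a subgroup $K\leq\pi$, put $X_K=\widetilde X/K$. Recall that, in degrees at most $2$, the cohomology of a group injects into that of any connected complex having it as fundamental group, for all local coefficients.

\begin{lemma}\label{lem:cross}
Let all coefficients be local systems of vector spaces over one field $\Bbbk$, and take tensor products over $\Bbbk$.
\begin{itemize}
\item[(a)] Let $L,Y$ be connected complexes with $L$ finite. If $u\in H^i(L;V)$ and $v\in H^j(Y;V')$ are non-zero, then $u\times v\neq0$.
\item[(b)] Let $K_1,\dots,K_n\leq\pi$, all but at most one being finitely presented. If $u_i\in H^{d_i}(K_i;V_i)$ are non-zero and $d_i\leq2$, then $u_1\times\cdots\times u_n$ is non-zero on $X_{K_1}\times\cdots\times X_{K_n}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) As $L$ is finite, the cellular cochain complex of $L\times Y$ is the total complex of
$\Hom_{\pi_1(Y)}\big(C_*(\widetilde Y),C^*(L;V)\otimes V'\big)$.
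Choose a linear functional on $C^i(L;V)$ that kills coboundaries and takes the value $1$ on a cocycle representing $u$. It induces a homomorphism $H^{i+j}(L\times Y;V\otimes V')\to H^j(Y;V')$ that sends $u\times v$ to $\pm v$.

(b) If $K_i$ is finitely presented, some finite complex maps to $X_{K_i}$ by an isomorphism on $\pi_1$, and $u_i$ is non-zero on that complex. Pull back to these complexes and apply (a) repeatedly.
\end{proof}

\begin{definition}
Let $\Gamma=K_1\times\cdots\times K_n$ with each $K_i\leq\pi$. A \emph{diagonal subgroup} of $\Gamma$ is the intersection of $\Gamma$ with a $\pi^n$-conjugate of the diagonal $\Delta\leq\pi^n$. For a subgroup $H$ of a group $G$, with $H$ infinite cyclic or of prime order, put
\[
N_G[H]=\{g\in G\mid gHg^{-1}\cap H\neq1\}.
\]
\end{definition}

The coordinates of an element of a diagonal subgroup are conjugate to one another in $\pi$. Among subgroups that are infinite cyclic or of prime order, having non-trivial intersection is an equivalence relation. In particular, $N_G[H]$ is a subgroup.

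The next result is our main lower bound. Its equivariant setting follows \cite{Sch,FGLO,FO}, and the idea of sorting isotropy groups by commensurability is familiar from \cite{LW}.

\begin{proposition}\label{prop:bound}
Let $\Gamma=K_1\times\cdots\times K_n\leq\pi^n$, let $\rho\colon\Gamma\to G$ be an epimorphism, and let $w\in H^d(G;V)$ with $d\geq1$. Suppose that:
\begin{itemize}
\item[(i)] for each diagonal subgroup $D$, the group $\rho(D)$ is trivial, infinite cyclic or of prime order;
\item[(ii)] $w$ restricts to zero on $N_G[\rho(D)]$ whenever $\rho(D)\neq1$;
\item[(iii)] $\rho^*w$ is non-zero on $Y=X_{K_1}\times\cdots\times X_{K_n}$.
\end{itemize}
Then $\TC_n(X)\geq d$.
\end{proposition}

\begin{proof}
Suppose that $X^n$ is covered by $d$ open sets with sections of $P_n$. Let $U$ be one of them, and let $\widetilde U\subseteq\widetilde X^n$ be its preimage. Given $(x_1,\dots,x_n)\in\widetilde U$, lift to $\widetilde X$ the path that the section assigns to its image in $U$. At the $n$ marked times, the lift passes through points $g_1^{-1}x_1,\dots,g_n^{-1}x_n$ with $g_i\in\pi$. The coset $(g_1,\dots,g_n)\Delta$ is independent of the lift. This defines a locally constant $\pi^n$-map $\widetilde U\to\pi^n/\Delta$.

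Let $\Lambda$ be the quotient of $\pi^n/\Delta$ by $\ker\rho$. It is a $G$-set whose stabilizers are the groups $\rho(D)$. A partition of unity on $X^n$ assembles the maps above into a $\rho$-equivariant map from $\widetilde X^n$ to the $d$-fold join $J=\Lambda*\cdots*\Lambda$. Hence the map $Y\to BG$ determined by $\rho$ factors, up to homotopy, through $EG\times_GJ$. We contradict (iii) by showing that $w$ vanishes in the Borel cohomology group $H^d_G(J;V)$.

The complex $J$ has dimension $d-1$, and an element of $G$ that preserves a simplex fixes it pointwise. Let $J'$ be the subcomplex of points with non-trivial stabilizer. Then $J$ is obtained from $J'$ by attaching free $G$-cells of dimension less than $d$. So restriction gives an injection
\[
H^d_G(J;V)\longrightarrow H^d_G(J';V)=\prod_C H^d_{G_C}(C;V).
\]
Here $C$ runs over orbit representatives of the components of $J'$, and $G_C$ is the setwise stabilizer of $C$. The stabilizers of the two ends of an edge of $J'$ intersect non-trivially. By (i), the same is then true for any two vertices of $C$. Therefore $G_C\leq N_G[H]$, where $H$ is the stabilizer of a vertex of $C$. By (ii), $w$ vanishes in every factor.
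\end{proof}

When all diagonal subgroups are trivial, we recover a form of the bounds of \cite{GLO15a,FO}.

\begin{corollary}\label{cor:disjoint}
In the situation of Lemma~\ref{lem:cross}(b), suppose that no non-trivial element of $K_1$ is conjugate in $\pi$ to an element of $K_n$. Then $\TC_n(X)\geq d_1+\cdots+d_n$. \qed
\end{corollary}

Next we improve by one the bound for groups with torsion in \cite{GLO13}. Bocksteins are used for a similar purpose there and in \cite{FG}.

\begin{proposition}\label{prop:torsion}
If $\pi$ is not torsion-free, then $\TC_n(X)\geq2n-1$.
\end{proposition}

\begin{proof}
Let $p$ be the least prime that is the order of an element $c\in\pi$, and put $C=\langle c\rangle$. Let $x$ generate $H^1(C;\Z/p)$, and let $y\in H^2(C;\Z/p)$ be its Bockstein, which is non-zero.

If $\pi$ has an element $t$ of infinite order, apply Corollary~\ref{cor:disjoint} to $C,\dots,C,\langle t\rangle$. Use the class $y$ on each copy of $C$, and a generator of $H^1(\langle t\rangle;\Z/p)$ on the last factor.

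Now let $\pi$ be a torsion group. If $gcg^{-1}=c^j$, the order of $j$ in $(\Z/p)^\times$ divides both $p-1$ and the order of $g$. By minimality of $p$, we have $j\equiv1\pmod p$. Hence every diagonal subgroup of $\Gamma=C^n$ is killed by the quotient map $\rho\colon\Gamma\to G=\Gamma/\langle(c,\dots,c)\rangle$. The classes $x_1-x_i$ come from $G$, and so do their Bocksteins $y_1-y_i$. Thus
\[
(x_1-x_2)(y_1-y_2)\cdots(y_1-y_n)=\rho^*w
\]
for some $w\in H^{2n-1}(G;\Z/p)$. This class is non-zero on $(X_C)^n$ by Lemma~\ref{lem:zero}(a), and Proposition~\ref{prop:bound} applies.
\end{proof}

Our last preliminary result is an application of the following theorem of Grant, Lupton and Oprea \cite[Sec.~2]{GLO15b}: if a fibration sequence $F\to E\to B$ of connected CW complexes has a homotopy section, then $\cat(F\times B\times E^{n-2})\leq\TC_n(E)$.

\begin{proposition}\label{prop:aspherical}
Suppose that $\widetilde X$ is not contractible.
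\begin{itemize}
\item[(a)] If $\pi\cong\Z$, then $\TC_n(X)\geq n$.
\item[(b)] If $\pi\cong\Z^2$, then $\TC_n(X)\geq2n-1$.
\item[(c)] If $\pi$ is a non-cyclic subgroup of $\Q$, then $\TC(X)\geq3$.
\end{itemize}
\end{proposition}

\begin{proof}
In each case $\pi$ has a classifying space $B$ of dimension at most $2$; in (c) it is a mapping telescope of circles. So $X\to B$ has a homotopy section. Since $B$ is then a homotopy retract of $X$, the quoted theorem gives $\TC_n(X)\geq\cat(\widetilde X\times B^{n-1})$.

As $\widetilde X$ is simply connected and not contractible, there is a non-zero $v\in H^j(\widetilde X;\Bbbk)$ for some $j>0$ and some prime field $\Bbbk$. Parts (a) and (b) follow by cup-length.

For (c), choose a non-zero $u\in H^2(B;V)$ with $V$ a $\Bbbk\pi$-module. The class $v$ is non-zero on a finite connected subcomplex, so $v\times u\neq0$ by Lemma~\ref{lem:cross}(a). Every class of degree two on $B$ is the image, under a coefficient homomorphism, of the square of the Berstein--Schwarz class $\mathfrak b$, which has degree one \cite{DR}. Hence $v\times\mathfrak b^2\neq0$, and (S2) gives $\cat(\widetilde X\times B)\geq3$.
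\end{proof}

\section{Spaces of minimal (higher) topological complexity}\label{sec:minimal}

We first deal with the fundamental group. For complexes of finite type, the step $\pi\cong\Z$ below is Rudyak's theorem \cite{Rud24}.

\begin{proposition}\label{prop:circle}
If $\TC_n(X)\leq n-1$ and $\pi\neq1$, then $X\simeq S^1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:torsion}, $\pi$ is torsion-free. Suppose it is not free, and pick $t\neq1$ in $\pi$. By the Stallings--Swan theorem, Corollary~\ref{cor:disjoint} applies to the subgroups $\pi,\langle t\rangle,\dots,\langle t\rangle,1$ with classes of degrees $2,1,\dots,1,0$. It gives $\TC_n(X)\geq n$, so $\pi$ must be free. If $s,t$ were distinct elements of a basis, the subgroups $\langle s\rangle,\langle t\rangle,\dots,\langle t\rangle$ with classes of degree one would again give $\TC_n(X)\geq n$. Hence $\pi\cong\Z$, and $X$ is aspherical by Proposition~\ref{prop:aspherical}(a).
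\end{proof}

The torsion summands in \eqref{eq:wedge} arise from the following standard construction.

\begin{lemma}\label{lem:fibre}
Let $Y$ be a simply connected complex with $H_2(Y)$ $p$-divisible, and let $T_pY$ be the homotopy fibre of the localization $Y\to Y[1/p]$. Then $T_pY$ is simply connected, and there is an exact sequence
\[
\cdots\to\widetilde H_i(T_pY)\to\widetilde H_i(Y)\to\widetilde H_i(Y)[1/p]\to\widetilde H_{i-1}(T_pY)\to\cdots.
\]
In particular, $T_pS^{2r+1}\simeq M(\Z/p^\infty,2r)$ for $r\geq1$. For $i>2r$, the $i$th homotopy group of this space is a finite $p$-group, which is trivial if $i<2p$.
\end{lemma}

\begin{proof}
Localization is onto on $\pi_2$, so $T_pY$ is simply connected. Its homotopy groups are $p$-primary torsion groups, and hence so are its reduced homology groups. Since $Y[1/p]$ is simply connected and mod $p$ acyclic, $T_pY\to Y$ is a mod $p$ homology equivalence. Thus $H_*(Y,T_pY)$ is a $\Z[1/p]$-module. Inverting $p$ in the exact sequence of the pair identifies it with $\widetilde H_*(Y)[1/p]$, which gives the stated sequence.

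For $Y=S^{2r+1}$ and $i>2r$, the homotopy exact sequence identifies $\pi_i(T_pY)$ with the $p$-primary torsion of $\pi_i(S^{2r+1})$. By Serre's theorems, this is finite and vanishes for $i<2r+2p-2$.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $X$ is simply connected and $\TC_n(X)\leq n-1$, then $X$ is homotopy equivalent to an admissible wedge.
\end{proposition}

\begin{proof}
We first find the homology of $X$. By (S2), neither case of Lemma~\ref{lem:zero} can occur for $X$. Case (a) shows that $\widetilde H_*(X;\Bbbk)$ has total dimension at most one for every field $\Bbbk$. Writing $H_i=\widetilde H_i(X)$, we obtain, for every prime $p$,
\[
\sum_i\big(\dim_{\Z/p} H_i/pH_i+\dim_{\Z/p}\{h\in H_i\mid ph=0\}\big)\leq1.
\]
Let $S$ be the set of primes $p$ for which some $H_i$ has $p$-torsion. For $p\in S$, all the $H_i$ are $p$-divisible, and $p$-torsion occurs in a single degree $e_p$. The $p$-primary part of $H_{e_p}$ is divisible and has exactly one subgroup of order $p$, so it is $\Z/p^\infty$. Modulo torsion, the reduced homology is a group $A\leq\Q$ concentrated in one degree $m$, and $pA=A$ for $p\in S$.

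If $A\neq0$, case (b) with $R=\Q$ shows that $m$ is odd. For $p\in S$, we have $H_{e_p+1}(X;\Z/p^2)\cong\Z/p^2$. The ring $\Z/p^2$ is self-injective, so some cohomology class takes the value $1$ on a generator. Since $2\neq0$ in $\Z/p^2$, even for $p=2$, case (b) shows that $e_p$ is even. Write $e_p=2r_p$.

We now realize this homology by a map from a wedge. For $p\in S$, the maps $H_i\to H_i[1/p]$ are onto. By Lemma~\ref{lem:fibre}, $T_pX\simeq M(\Z/p^\infty,2r_p)$, and the map
\[
T=\bigvee_{p\in S}T_pX\longrightarrow X
\]
sends reduced homology isomorphically onto the torsion of $\widetilde H_*(X)$. If $A=0$, it is a homotopy equivalence and we are done.

Suppose $A\neq0$, and regard $T$ as a subcomplex of $X$. By the K\"unneth theorem, each finite subwedge of $T$ is equivalent to the corresponding product. So $\pi_i(T)=\bigoplus_p\pi_i(T_pX)$. By Lemma~\ref{lem:fibre}, the kernel $E_i$ of the Hurewicz map $\pi_i(T)\to H_i(T)$ is finite, and its order is a product of primes in $S$. Multiplication by $|E_i|$ is therefore invertible on $A$, and
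\[
\Hom(A,E_i)=\Ext(A,E_i)=0.
\]
As $m$ is odd, $\pi_m(T)=E_m$. The relative Hurewicz theorem gives
\[
\pi_m(X,T)\cong H_m(X,T)\cong H_m(X)\cong A.
\]
The boundary map $A\to\pi_{m-1}(T)$ lands in $E_{m-1}$, because the boundary map in homology is zero. Hence it vanishes. So the Hurewicz map $\pi_m(X)\to A$ is onto, with kernel a quotient of $E_m$, and it splits. A splitting is realized by a map $M(A,m)\to X$. The resulting map $M(A,m)\vee T\to X$ is a homology equivalence of simply connected complexes, and hence a homotopy equivalence.
\end{proof}

For localizations of odd spheres, the converse is known \cite[Sec.~3]{GLO15b}. We prove it for all admissible wedges.

\begin{proposition}\label{prop:sufficient}
Every admissible wedge has $\TC\leq1$.
\end{proposition}

\begin{proof}
For a simply connected complex $Y$, let $q_Y\colon E_Y\to Y\times Y$ be the fibrewise join of $P_2$ with itself. It is natural in $Y$, and its fibre $\Phi_Y=\Omega Y*\Omega Y$ is $2$-connected. By (S3), we need a section of $q_Y$. One exists when $Y$ is an odd sphere \cite[Th.~8]{Far03}.

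\emph{Step 1: $M=M(A,m)$, with $0\neq A\leq\Q$ and $m\geq3$ odd.} By the James splitting, $\Phi_M$ is $(2m-2)$-connected, with $H_{2m-1}(\Phi_M)=A\otimes A$ and $H_{2m}(\Phi_M)=0$. By J.~H.~C.~Whitehead's exact sequence, $\pi_{2m}(\Phi_M)$ is a quotient of $A\otimes A\otimes\Z/2$. The reduced homology of $M\times M$ is $A\oplus A$ in degree $m$ and $A\otimes A$ in degree $2m$. So the only obstruction groups that can be non-zero are
\begin{align*}
H^{2m}(M\times M;\pi_{2m-1}\Phi_M)&=\Hom(A\otimes A,A\otimes A),\\
H^{2m+1}(M\times M;\pi_{2m}\Phi_M)&=\Ext(A\otimes A,\pi_{2m}\Phi_M).
\end{align*}
The second is killed by $2$, and it is divisible because $A\otimes A$ is torsion-free. Hence it is zero.

Let $\theta$ be the primary obstruction, which lies in the first group. Choose $f\colon S^m\to M$ representing a non-zero $a\in A$. By naturality, the pullback of $q_M$ along $f\times f$ has a section, so $\theta(a\otimes a)=0$. Since $A\otimes A$ is torsion-free of rank one, $\theta=0$. Thus $q_M$ has a section.

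\emph{Step 2: $M=M(\Z/p^\infty,2r)$.} Put $Y=S^{2r+1}$ and let $f\colon M\simeq T_pY\to Y$ be the fibre inclusion. The base of the fibration $\Omega M\to\Omega Y\to\Omega(Y[1/p])$ is simply connected and mod $p$ acyclic. So $\Omega f$ is a mod $p$ homology equivalence, and hence so is $\Phi_M\to\Phi_Y$. The homotopy fibre $W$ of this last map is simply connected and, by the Serre spectral sequence, mod $p$ acyclic. Its reduced homology groups, and therefore its homotopy groups, are $\Z[1/p]$-modules.

Now $W$ is also the homotopy fibre of the map $E_M\to(f\times f)^*E_Y$ over $M\times M$. The target has a section. The obstructions to lifting that section up to homotopy lie in the groups $H^{i+1}(M\times M;\pi_iW)$. These vanish, since $\widetilde H_*(M\times M;\Z[1/p])=0$. So $q_M$ has a homotopy section, and hence a section.

\emph{Step 3: the general case.} Let $Y=\bigvee_\alpha M_\alpha$ be an admissible wedge. For $\alpha\neq\beta$, the reduced homology groups of $M_\alpha$ and $M_\beta$ have trivial tensor and torsion products. This is where the condition $pA=A$ is used. By the K\"unneth and Whitehead theorems, the inclusion
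\[
\bigvee_\alpha(M_\alpha\times M_\alpha)\longrightarrow Y\times Y
\]
is a homotopy equivalence. By Steps 1 and 2 and naturality, $q_Y$ has a section over each $M_\alpha\times M_\alpha$. Its fibre is connected, so these sections can be deformed to agree at the base point. Therefore $q_Y$ has a section.
\end{proof}

\begin{theorem}\label{thm:minimal}
Let $X$ be a path-connected CW complex and let $n\geq2$. Then $\TC_n(X)=n-1$ if and only if $X$ is homotopy equivalent to $S^1$ or to a non-contractible admissible wedge.
\end{theorem}

\begin{proof}
If $\TC_n(X)=n-1$, then $X$ is not contractible, and Propositions~\ref{prop:circle} and~\ref{prop:necessary} apply. Conversely, each space listed has $\TC\leq1$, by \cite[Th.~8]{Far03} and Proposition~\ref{prop:sufficient}. So it has $\TC_n\leq n-1$ by \eqref{eq:upper}. It also has non-zero reduced cohomology over some field, so cup-length and \eqref{eq:basic} give $\TC_n\geq n-1$.
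\end{proof}

\section{Topological complexity two and its higher analogue}\label{sec:two}

To apply Proposition~\ref{prop:bound} to a non-abelian group, we need a non-zero class of degree two that vanishes on suitable centralizers. We obtain it from the almost stability theorem \cite[Th.~III.8.5]{DD}, of which we need the following case. Let a group $Q$ act by translation on the set of functions from $Q$ to a non-empty set. Call two functions \emph{almost equal} if they differ at only finitely many points. Then every $Q$-invariant almost equality class is the vertex set of a tree on which $Q$ acts without inversions and with finite edge stabilizers.

\begin{lemma}\label{lem:tree}
Let $p$ be a prime, and let $Q$ be an infinite group that is either
\begin{itemize}
\item[(a)] torsion-free, not cyclic, and not a non-trivial free product; or
\item[(b)] a finitely generated torsion group.
\end{itemize}
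Then there are a submodule $V$ of a free $(\Z/p)[Q]$-module and a non-zero class $u\in H^2(Q;V)$ that restricts to zero on every subgroup whose index is infinite or divisible by $p$.
\end{lemma}

\begin{proof}
Put $\Bbbk=\Z/p$. We first recall why $H^1(Q;F)=0$ for every free $\Bbbk Q$-module $F$. View $F$ as the finitely supported functions from $Q$ to a vector space. The module of all such functions is coinduced, so every $1$-cocycle with values in $F$ has the form $g\mapsto g\varphi-\varphi$ for some function $\varphi$. The almost equality class $\varphi+F$ is $Q$-invariant, and so is the vertex set of a tree as above.

In case (a), the edge stabilizers are trivial. By Bass--Serre theory, $Q$ is a free product of a free group and some vertex stabilizers, and so $Q$ fixes a vertex. In case (b), $Q$ fixes a vertex by \cite[Sec.~I.6.3]{Ser}. If $\varphi+f$ is fixed, then $g\varphi-\varphi=f-gf$, so the cocycle is a coboundary in $F$.

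Now let $\Lambda$ be the disjoint union of the sets $Q/H$, over all subgroups $H$ whose index is infinite or divisible by $p$. It is non-empty, as we may take $H=1$. Consider exact sequences
\[
0\to I\to\Bbbk[\Lambda]\xrightarrow{\ \varepsilon\ }\Bbbk\to0,
\qquad
0\to V\to F\to I\to0,
\]
where $\varepsilon$ is the augmentation and $F$ is free. Let $v\in H^1(Q;I)$ be the image of $1\in H^0(Q;\Bbbk)$ under the first connecting map, and let $u\in H^2(Q;V)$ be the image of $v$ under the second.

Every $Q$-invariant element of $\Bbbk[\Lambda]$ has augmentation zero, so $v\neq0$. Since $H^1(Q;F)=0$, also $u\neq0$. Each of the subgroups $H$ fixes a point of $\Lambda$, so $v$ restricts to zero on $H$. Hence so does $u$.
\end{proof}

\begin{lemma}\label{lem:inflation}
Let $Z$ be a central subgroup of a group $K$, with $Q=K/Z$ infinite. If $V$ is a submodule of a free module over $\Z[Q]$ or $(\Z/p)[Q]$, then inflation $H^2(Q;V)\to H^2(K;V)$ is injective.
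\end{lemma}

\begin{proof}
By the five-term exact sequence, the kernel is a quotient of $H^1(Z;V)^Q=\Hom(Z,V^Q)$. Since $Q$ is infinite, $V^Q=0$.
\end{proof}

\begin{proposition}\label{prop:nonabelian}
Suppose that $n=2$ or that $\pi$ is finitely presented. If $\pi$ is torsion-free, and neither free nor abelian, then $\TC_n(X)\geq2n-1$.
\end{proposition}

\begin{proof}
There are three cases. In each we use a group $\Gamma=K^{n-1}\times\langle c\rangle$ with $c\neq1$, and $K$ is finitely presented whenever $\pi$ is. So the finiteness hypothesis of Lemma~\ref{lem:cross}(b) always holds. We write $x$ for a generator of $H^1(\langle c\rangle;\Bbbk)$, where $\Bbbk$ is the field in use.

\emph{Case 1: $\pi$ is a non-trivial free product.} Write $\pi=K*K'$ with $K$ not free, and choose $c\neq1$ in $K'$. The group $K$ is a retract of $\pi$, so it is finitely presented if $\pi$ is. No non-trivial element of $K$ is conjugate into $K'$. By the Stallings--Swan theorem, Corollary~\ref{cor:disjoint} applies with degrees $2,\dots,2,1$.

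For the remaining cases, define for $c\neq1$ the subgroup
\[
Z_c=\{g\in\pi\mid gc^j=c^jg\text{ for some }j\geq1\}.
\]

\emph{Case 2: $\pi$ is not a non-trivial free product, and $Z_c\neq\pi$ for some $c$.} Choose a prime $p$, dividing the index of $Z_c$ if that index is finite. Lemma~\ref{lem:tree}(a) gives a non-zero $u\in H^2(\pi;V)$ that vanishes on $Z_c$. Take $K=\pi$, let $\rho$ be the identity of $\Gamma$, and put
\[
w=u\times\cdots\times u\times x.
\]
Since $\Gamma$ acts transitively on $\pi^n/\Delta$, its diagonal subgroups are the $\Gamma$-conjugates of $D=\langle(c,\dots,c)\rangle$. Conjugation in $\Gamma$ does not change the last coordinate, so $N_\Gamma[D]=(Z_c)^{n-1}\times\langle c\rangle$. The class $w$ vanishes on this subgroup, and hence on its conjugates. Lemma~\ref{lem:cross}(b) and Proposition~\ref{prop:bound} give the result.

\emph{Case 3: $Z_c=\pi$ for all $c\neq1$.} If $\pi$ is finitely presented, put $K=\pi$. Otherwise let $K$ be generated by two elements that do not commute. Let $Z$ be the centre of $K$. Every element of $K$ has a positive power that commutes with a finite generating set of $K$. So $Q=K/Z$ is a non-trivial, finitely generated torsion group.

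We claim that the centralizer $C_K(a)$ of each $a\in K\setminus Z$ has infinite index in $K$. If not, $a$ has finitely many conjugates in $K$, and they generate a subgroup $W$ whose centre has finite index in $W$. By Schur's theorem \cite[10.1.4]{Rob}, $[W,W]$ is finite, and hence trivial. Some positive power of $a$ is central, so all the conjugates share that power. As $W$ is torsion-free abelian, they are all equal. Thus $a\in Z$, a contradiction. In particular, $Q$ is infinite.

Choose $c\in K$ whose image in $Q$ has prime order $p$. Then $\zeta=(c^p,\dots,c^p)$ is central in $\Gamma$. Let $\rho\colon\Gamma\to G=\Gamma/\langle\zeta\rangle$ be the quotient map. The first $n-1$ coordinates induce homomorphisms $q_i\colon G\to Q$, and the last induces
\[
\chi\colon G\to\langle c\rangle/\langle c^p\rangle=\Z/p.
\]
The kernel of $\chi$ is isomorphic to $K^{n-1}$, and so is torsion-free. Take $u\in H^2(Q;V)$ from Lemma~\ref{lem:tree}(b), view $\chi$ as a class in $H^1(G;\Z/p)$, and put
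\[
w=q_1^*u\cup\cdots\cup q_{n-1}^*u\cup\chi.
\]
We check the three hypotheses of Proposition~\ref{prop:bound}.

(i) An element of a diagonal subgroup $D$ has the form
\[
(g_1c^lg_1^{-1},\dots,g_{n-1}c^lg_{n-1}^{-1},c^l),\qquad g_i\in\pi.
\]
Since $Z_c=\pi$, some positive power of it lies in $\langle\zeta\rangle$. Hence $\rho(D)$ is a torsion group, and $\chi$ is injective on it. So $\rho(D)$ is trivial or has order $p$.

(ii) Suppose $\rho(D)$ has order $p$. It is then generated by $\rho(a)$ for some element $a=(a_1,\dots,a_{n-1},c)$ of $\Gamma$. We have $a^p\in\langle\zeta\rangle$, and the last coordinate shows that $a^p=\zeta$. Thus $a_1^p=c^p$. If $a_1$ lay in $Z$, we would have $(a_1c^{-1})^p=1$, and so $c=a_1\in Z$. Therefore $a_1\notin Z$.

Let $\rho(g)\in N_G[\rho(D)]$. Then $\rho(gag^{-1})$ and $\rho(a)$ both lie in $\rho(D)$ and have the same image under $\chi$, so they are equal. Hence $gag^{-1}=a\zeta^j$ for some $j$, and the last coordinate gives $j=0$. It follows that $q_1$ maps $N_G[\rho(D)]$ into $C_K(a_1)/Z$. By the claim, this subgroup has infinite index in $Q$. So $q_1^*u$, and with it $w$, vanishes on $N_G[\rho(D)]$.

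(iii) We have $\rho^*w=u'\times\cdots\times u'\times x$, where $u'\in H^2(K;V)$ is the inflation of $u$. By Lemma~\ref{lem:inflation}, $u'\neq0$, and Lemma~\ref{lem:cross}(b) applies.
\end{proof}

\begin{proposition}\label{prop:abelian}
Let $\pi$ be torsion-free abelian.
\begin{itemize}
\item[(a)] If $\pi$ has rank at least $3$, then $\TC_n(X)\geq2n-1$.
\item[(b)] If $\pi$ has rank $2$ and is not finitely generated, then $\TC(X)\geq3$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Choose independent elements $a,b,c$. Apply Corollary~\ref{cor:disjoint} to the subgroups $\langle a,b\rangle,\dots,\langle a,b\rangle,\langle c\rangle$, with rational classes of degrees $2,\dots,2,1$.

(b) A torsion-free abelian group of finite rank $r$ that is not finitely generated has cohomological dimension $r+1$ \cite[Sec.~8.8]{Gru}. So $H^3(\pi;-)$ is non-zero and right exact, and there is a non-zero $w\in H^3(\pi;F)$ with $F$ a free $\Z[\pi]$-module. Choose an infinite cyclic subgroup $C\leq\pi$, and define $\rho\colon\pi\times C\to\pi$ by $\rho(g,c)=gc^{-1}$. The only diagonal subgroup of $\pi\times C$ is $\ker\rho$. By Proposition~\ref{prop:bound}, it is enough to show that $\rho^*w$ is non-zero on $X\times S^1$, where $S^1\to X_C$ represents a generator of $C$.

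Put $Q=\pi/C$, an infinite group. The map $X\times S^1\to B\pi$ induced by $\rho$ covers the natural map $X\to BQ$. It is thus a map from the fibration $X\times S^1\to X$ to the fibration $B\pi\to BQ$, and it is a homotopy equivalence $S^1\to BC$ on fibres. We have $H^j(C;F)=0$ for $j\neq1$, while $V=H^1(C;F)$ is the module of $C$-coinvariants of $F$, which is free over $\Z[Q]$. Both Serre spectral sequences therefore consist of a single row. They identify
\[
H^3(\pi;F)\to H^3(X\times S^1;F)
\quad\text{with}\quad
H^2(Q;V)\to H^2(X;V).
\]
The latter is the composite of the inflation to $H^2(\pi;V)$, which is injective by Lemma~\ref{lem:inflation}, with the injection $H^2(\pi;V)\to H^2(X;V)$.
\end{proof}

\begin{theorem}\label{thm:two}
Let $X$ be a path-connected CW complex whose fundamental group $\pi$ is not free. Suppose that $n=2$, or that $n\geq3$ and $\pi$ is finitely presented. Then $\TC_n(X)\leq2n-2$ if and only if $X$ is aspherical and $\pi$ is isomorphic to $\Z^2$ or to a non-cyclic subgroup of $\Q$. In that case $\TC_n(X)=2n-2$.
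\end{theorem}

\begin{proof}
Note that $n=2$ whenever $\pi$ is not finitely generated. This includes the non-cyclic subgroups of $\Q$.

Suppose that $\TC_n(X)\leq2n-2$. Then $\pi$ is torsion-free by Proposition~\ref{prop:torsion}, and abelian by Proposition~\ref{prop:nonabelian}. By Proposition~\ref{prop:abelian}, either $\pi\cong\Z^2$ or $\pi$ has rank one. In the second case $\pi$ embeds in $\Q$, and it is not cyclic because it is not free. By Proposition~\ref{prop:aspherical}, $X$ is aspherical.

Conversely, the spaces in question are H-spaces, so $\TC_n(X)=\cat(X^{n-1})$ by \cite{LS}. For the torus this equals $2n-2$. If $\pi$ is a non-cyclic subgroup of $\Q$, then $K(\pi,1)$ has a $2$-dimensional model and a non-free fundamental group, so its category is $2$.
\end{proof}

\begin{corollary}\label{cor:groups}
We have $\TC(K(\pi,1))=2$ if and only if $\pi$ is a non-abelian free group, or is isomorphic to $\Z^2$ or to a non-cyclic subgroup of $\Q$.
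\end{corollary}

\begin{proof}
Theorem~\ref{thm:two} covers the groups that are not free. A connected graph has $\TC\leq2$ by \eqref{eq:basic}. By Proposition~\ref{prop:circle}, equality holds unless the graph is contractible or homotopy equivalent to $S^1$, and in these cases $\TC\leq1$.
\end{proof}

\begin{corollary}\label{cor:manifolds}
Let $N$ be a closed connected manifold of dimension $m\geq1$. If $\TC_n(N)\leq2n-3$ for some $n\geq2$, then $N$ is homeomorphic to $S^m$.
\end{corollary}

\begin{proof}
We may assume $m\geq2$. The manifold $N$ has the homotopy type of a CW complex and a finitely presented fundamental group, which is free by Theorem~\ref{thm:two}. Suppose that $N$ is orientable over a field $\Bbbk$, and that $H^i(N;\Bbbk)\neq0$ for some $0<i<m$. Poincar\'e duality then gives a non-zero product of two classes of positive degree. Hence $\cat(N^{n-1})\geq2n-2$, contrary to \eqref{eq:basic}.

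Taking $\Bbbk=\Z/2$, we see that the free group $\pi_1(N)$ is trivial. So $N$ is orientable, and letting $\Bbbk$ vary shows that $N$ is a homology sphere. It is therefore a homotopy sphere, and the solution of the topological Poincar\'e conjecture completes the proof.
\end{proof}

\begin{remark}
The bound in Corollary~\ref{cor:manifolds} is sharp, since a product of two odd spheres has $\TC_n=2n-2$. Some finiteness hypothesis is needed in Theorem~\ref{thm:two} when $n\geq3$. Indeed, let $\pi=\Q*\Z$. Then $\pi^n$ is the union of an ascending sequence of products of $n$ free groups, so it has a classifying space of dimension $n+1$. By \eqref{eq:basic}, $\TC_n(K(\pi,1))\leq n+1\leq2n-2$. Finally, we have not classified the spaces with $\TC=2$ and free fundamental group. They form a large class, which includes every non-contractible connected suspension absent from the list in Theorem~\ref{thm:minimal}.
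\end{remark}

\end{document}
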